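\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jump}[1]{[\![#1]\!]_j}

\begin{document}

\title[A short proof of higher regularity for Stokes systems]{A short proof of higher regularity for Stokes systems with piecewise H\"older continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary Stokes systems whose coefficients and data are piecewise $C^{s,\delta}$ in a domain divided by finitely many $C^{s+1,\mu}$ interfaces. Dong, Li, and Xu proved that the velocity gradient and the pressure are piecewise $C^{s,\min\{1/2,\mu,\delta\}}$, with bounds that do not depend on the distance between the interfaces. We give a short, self-contained proof, which also raises the exponent to $\min\{\mu,\delta\}$. The main observation is that an ordinary partial derivative of a solution, once its jumps are subtracted, solves a Stokes system of the same kind. The theorem then follows by induction on $s$.
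\end{abstract}

\maketitle

\section{Introduction and main results}

Stokes systems with variable coefficients, whose regularity theory goes back to Giaquinta and Modica \cite{gm82}, describe slow flows with nonuniform viscosity. In a mixture of fluids the viscosity jumps across interfaces, and these may come arbitrarily close to one another. We consider the system
\begin{equation}\label{stokes}
\begin{cases}
D_\alpha(A^{\alpha\beta}D_\beta u)+Dp=D_\alpha f^\alpha\\
\Div u=g
\end{cases}
\quad\text{in }\cD\subset\bR^d,\quad d\ge2,
\end{equation}
where $u$ and $f^\alpha$ take values in $\bR^d$ and the $A^{\alpha\beta}$ are $d\times d$ matrices. The coefficients and the data are regular in each of finitely many subdomains. We seek estimates that are uniform in the distance between the interfaces.

Such estimates were first obtained for gradients. Bonnetier and Vogelius \cite{bv00} treated the conductivity equation with two touching disks. For piecewise $C^\delta$ coefficients and $C^{1,\mu}$ interfaces, piecewise H\"older continuity of the gradient was proved by Li and Vogelius \cite{lv00} for elliptic equations, and by Li and Nirenberg \cite{ln03} for elliptic systems. Dong and Xu \cite{dx19} reached the exponent $\min\{\delta,\frac{\mu}{1+\mu}\}$, and Choi, Dong, and Xu \cite{cdx22} obtained the same exponent for \eqref{stokes}.

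Bounds for higher derivatives were at first known only for circular inclusions in the plane \cite{lv00,dz16,dl19}. General interfaces were handled by Kim \cite{kim22} for elliptic systems, with exponent at most $1/4$, and by Dong and Xu \cite{dx22} for parabolic and elliptic systems, with exponent at most $1/2$. Dong, Li, and Xu \cite{dlx23} extended the second approach to \eqref{stokes}. All three papers differentiate along vector fields that are tangent to every interface at once. The derivatives of these fields blow up in thin layers, and much of the work goes into compensating for this. In \cite{dlx23} it is done by subtracting functions that depend on a base point, solving auxiliary Stokes problems, and running a Campanato argument for the corrected $s$-fold derivatives.

Here we reprove the theorem of \cite{dlx23} using constant vector fields. Write the interfaces as graphs $x^d=h_j(x')$. For $k<d$, the jump of $D_ku$ across the $j$-th interface is $-D_kh_j$ times the jump of $D_du$. We subtract these jumps, regarded as functions of $x'$ alone. What remains, paired with the piecewise derivative of $p$, solves \eqref{stokes} with the same coefficients and new data. The new data contain derivatives of top order, but each is multiplied by the slope of an interface. Since disjoint interfaces that meet a small ball are almost parallel, the slopes can be made small and these terms can be absorbed. Hence the estimate of order $s-1$ implies the estimate of order $s$.

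We now state the assumptions. Let $s\ge0$ be an integer, $\delta\in(0,1)$, and $\mu\in(0,1]$. For $\gamma\in(0,1]$ and $\varepsilon>0$, put
\begin{gather*}
[v]_{\gamma;E}=\sup_{x\ne y\in E}\frac{|v(x)-v(y)|}{|x-y|^\gamma},\qquad
|v|_{s,\gamma;E}=\sum_{i=0}^s\Big(\sup_E|D^iv|+[D^iv]_{\gamma;E}\Big),\\
\cD_\varepsilon=\{x\in\cD:\operatorname{dist}(x,\partial\cD)>\varepsilon\}.
\end{gather*}

\begin{assumption}\label{as-domain}
The bounded domain $\cD$ is divided into disjoint subdomains $\cD_1,\dots,\cD_M$ by interfaces of class $C^{s+1,\mu}$, and no point of $\cD$ lies on the boundaries of three subdomains.
\end{assumption}

As in \cite[Section 2.1]{dlx23}, the \emph{$C^{s+1,\mu}$ characteristic} of the subdomains is measured through their local representation by graphs. It consists of numbers $R_0\in(0,\varepsilon)$ and $K_0$ with the following property. In each ball $B_{R_0}(x_0)$ with $x_0\in\cD_\varepsilon$, after a rotation, the subdomains that meet the ball are the regions cut out by graphs $x^d=h_j(x')$, where $h_1<\dots<h_m$, $m<M$, and $|Dh_j|_{s,\mu}\le K_0$. No lower bound on $h_{j+1}-h_j$ is involved; see also Remark \ref{rem-graphs}.

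\begin{assumption}\label{as-coef}
The functions $A^{\alpha\beta}$, $f^\alpha$, and $g$ belong to $C^{s,\delta}(\overline{\cD_j})$ for every $j$, and for some $\nu\in(0,1)$,
\begin{equation}\label{ell}
|A^{\alpha\beta}|\le\nu^{-1},\qquad A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\nu\sum_{\alpha=1}^d|\xi_\alpha|^2\quad\text{for all }\xi_1,\dots,\xi_d\in\bR^d.
\end{equation}
\end{assumption}

\begin{theorem}\label{main}
Let Assumptions \ref{as-domain} and \ref{as-coef} hold, and let $\varepsilon\in(0,1)$, $q\in[1,\infty)$, and $\gamma=\min\{\mu,\delta\}$. If $(u,p)\in W^{1,q}(\cD)^d\times L^q(\cD)$ is a weak solution of \eqref{stokes}, then for $i=1,\dots,M$ we have $u\in C^{s+1,\gamma}(\cD_\varepsilon\cap\overline{\cD_i})^d$, $p\in C^{s,\gamma}(\cD_\varepsilon\cap\overline{\cD_i})$, and
\begin{multline}\label{mainest}
|Du|_{s,\gamma;\cD_\varepsilon\cap\overline{\cD_i}}+|p|_{s,\gamma;\cD_\varepsilon\cap\overline{\cD_i}}\\
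\le N\Big(\|Du\|_{L^1(\cD)}+\|p\|_{L^1(\cD)}+\sum_{j=1}^M\big(|f^\alpha|_{s,\delta;\overline{\cD_j}}+|g|_{s,\delta;\overline{\cD_j}}\big)\Big).
\end{multline}
The same bound holds for $|u|_{s+1,\gamma;\cD_\varepsilon\cap\overline{\cD_i}}$ if $N\|u\|_{L^1(\cD)}$ is added on the right. The constant $N$ depends only on $d$, $M$, $\nu$, $s$, $\gamma$, $\varepsilon$, the norms $|A|_{s,\delta;\overline{\cD_j}}$, and the $C^{s+1,\mu}$ characteristic of the subdomains.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.3]{dlx23}, where $s\ge1$, $q>1$, and the exponent is $\delta_\mu=\min\{\frac12,\mu,\delta\}$. The estimate there is written with $\sup|u|$ included on the left. Because a constant can be added to $u$, that one term needs a normalization or a norm of $u$ on the right, so we have stated it separately. As far as we know, the exponent $\min\{\mu,\delta\}$ is new, also for $s=0$.
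\end{remark}

Several ingredients come from earlier work. Corrections built from jumps and Heaviside functions appear in \cite{kim22,dx22,dlx23}, where they accompany the tangential vector fields, and Dong \cite{d21} rewrites interface sources as data in divergence form. For $s=0$ we use the compactness method of Avellaneda and Lin \cite{al87} and Campanato's iteration, comparing with laminates and piecewise linear solutions as in \cite{lv00,ln03}; see also \cite{z21}. The exponent improves because our comparison functions bend along the actual interfaces.

Section \ref{sec-prelim} reduces the local problem to almost horizontal interfaces. Section \ref{sec-new} derives the differentiated system, and Section \ref{sec-ind} carries out the induction. These two sections contain the whole passage to higher derivatives. Section \ref{sec-zero} treats $s=0$, and Section \ref{sec-proof} completes the proof. A reader who wants only the exponent $\delta_\mu$ may replace Section \ref{sec-zero} and the duality argument in Section \ref{sec-proof} by \cite[Theorem 2.4]{cdx22}, which \cite{dlx23} also takes as its starting point. We use no result from \cite{cdx22,dlx23,dx22,kim22}.

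\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and the local problem}
We write $x=(x',x^d)$. Balls in $\bR^d$ and $\bR^{d-1}$ are denoted by $B_r(x)$ and $B_r'(x')$, and the center is omitted when it is the origin. The indices $\alpha,\beta$ run from $1$ to $d$, and $k$ runs from $1$ to $d-1$. They are summed when repeated, whereas $j$ is not. We abbreviate
\[
V=(Du,p),\qquad F=(f^1,\dots,f^d,g),\qquad \sigma^\alpha=A^{\alpha\beta}D_\beta u+pe_\alpha-f^\alpha,
\]
so that the first equation in \eqref{stokes} reads $D_\alpha\sigma^\alpha=0$. Until Section \ref{sec-proof}, a \emph{solution} means a weak solution in $W^{1,2}\times L^2$. The coefficients always satisfy \eqref{ell}.

Fix $\gamma\in(0,1)$. Given functions $h_1<\dots<h_m$ of $x'$, where $0\le m<M$, set $h_0=-\infty$, $h_{m+1}=\infty$, and
\begin{gather*}
\Gamma_j=\{x^d=h_j(x')\},\qquad \Omega_j=\{h_{j-1}(x')<x^d<h_j(x')\},\\
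n_j=(-Dh_j(x'),1),\qquad H_j=\mathbf 1_{\{x^d>h_j(x')\}}.
\end{gather*}
We call the $\Omega_j$ \emph{layers}. The symbol $D$ denotes distributional derivatives, and $\partial$ denotes derivatives taken separately inside each layer. The jump $\jump{v}$ is the trace of $v$ on $\Gamma_j$ from above minus its trace from below, viewed as a function of $x'$. We use the piecewise norms
\[
\|v\|_{s;U}=\max_j|v|_{s,\gamma;\Omega_j\cap U}.
\]
By the Leibniz rule, $\|vw\|_{s;U}\le N(d,s)\|v\|_{s;U}\|w\|_{s;U}$. The seminorms of order below $s$ are included only for convenience. Locally they are controlled by the other terms, however thin the layer is: two points of a layer are joined in its closure by a path of comparable length, obtained by truncating the last coordinate of the segment between them at the two bounding graphs.

Our goal is the following local estimate.

\begin{proposition}\label{local}
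Let $s\ge0$ and $K\ge1$, and suppose that
\begin{equation}\label{hyp}
|Dh_j|_{s,\gamma;B_1'}\le K\quad(1\le j\le m),\qquad \|A\|_{s;B_1}\le K.
\end{equation}
If $(u,p)$ is a solution of \eqref{stokes} in $B_1$ and $\|F\|_{s;B_1}<\infty$, then
\begin{equation}\label{locest}
\|V\|_{s;B_{1/2}}\le N\big(\|V\|_{L^2(B_1)}+\|F\|_{s;B_1}\big).
\end{equation}
\end{proposition}

Here and below, $N$ depends only on $d,M,\nu,s,\gamma,K$, and on any fixed radii involved. We shall use three evident facts.
\begin{enumerate}
\item[(a)] An interface that misses the ball under consideration can be deleted.
\item[(b)] For $r\le1$, replacing $u$ by $r^{-1}u(x_0+r\,\cdot)$ and $A,V,F$ by their compositions with $x_0+r\,\cdot$ preserves \eqref{stokes}. It does not increase $|Dh_j|_{s,\gamma}$ or the norms $\|\cdot\|_s$ of $A,V,F$ on corresponding sets.
\item[(c)] For $\rho>0$ we have $\|v\|_{s;U}\le N(\rho)\sup_{x\in U}\|v\|_{s;B_\rho(x)}$.
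\end{enumerate}
By (b) and (c), once Proposition \ref{local} is known for some $s$, it holds for that $s$ with any pair of concentric balls.

\subsection{Auxiliary results}
The first lemma is a form of the Caccioppoli inequality; compare \cite{gm82}. As usual, $H^{-1}$ is the dual of $W_0^{1,2}$.

\begin{lemma}\label{cacc}
Let $A$ be measurable, $F\in L^2(B_R)$, and $r<R$. Every solution in $B_R$ satisfies
\[
\|V\|_{L^2(B_r)}\le N\big(\|u\|_{L^2(B_R)}+\|p\|_{H^{-1}(B_R)}+\|F\|_{L^2(B_R)}\big).
\]
\end{lemma}

\begin{proof}
Let $S$ be the sum in parentheses, and take $\eta\in C_0^\infty(B_R)$ with $\eta=1$ on $B_r$. With $G^\alpha=A^{\alpha\beta}D_\beta u-f^\alpha$, the equation gives
\[
D(\eta^2p)=pD(\eta^2)+G^\alpha D_\alpha(\eta^2)-D_\alpha(\eta^2G^\alpha).
\]
On $\bR^d$ we have $\|v\|_{L^2}^2=\|v\|_{H^{-1}}^2+\|Dv\|_{H^{-1}}^2$ by Plancherel's theorem. Hence $\|\eta^2p\|_{L^2}\le N(\|\eta Du\|_{L^2}+S)$. Now test the equation with $\eta^2u$. The terms containing $p$ satisfy
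\[
\Big|\int\eta^2pg+\int p\,u\cdot D(\eta^2)\Big|\le S\|\eta^2p\|_{L^2}+S\|u\cdot D(\eta^2)\|_{W^{1,2}}\le NS(\|\eta Du\|_{L^2}+S),
\]
and the other error terms obey the same bound. Thus $\|\eta Du\|_{L^2}^2\le NS(\|\eta Du\|_{L^2}+S)$, and the lemma follows.
\end{proof}

Consequently, Proposition \ref{local} for a given $s$ implies, for that $s$ and $r<R\le1$,
\begin{equation}\label{weakform}
\|V\|_{s;B_r}\le N\big(\|u\|_{L^2(B_R)}+\|p\|_{H^{-1}(B_R)}+\|F\|_{s;B_R}\big).
\end{equation}

Next, $V$ can be recovered from the tangential derivatives, the normal stress, and the divergence. For a matrix $\xi$ with columns $\xi_1,\dots,\xi_d$, a number $\pi$, and a vector $n$ with $n^d=1$, let
\[
L(A,n)(\xi,\pi)=\big((\xi_k-n^k\xi_d)_{k<d},\ n^\alpha A^{\alpha\beta}\xi_\beta+\pi n,\ \tr\xi\big).
\]

\begin{lemma}\label{alg}
The linear map $L(A,n)$ is invertible, and the norm of its inverse is bounded in terms of $d$, $\nu$, and an upper bound for $|n|$.
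\end{lemma}

\begin{proof}
The map acts between spaces of dimension $d^2+1$. If $(\xi,\pi)$ is in its kernel, then $\xi_\beta=n^\beta\xi_d$ for all $\beta$, and $n\cdot\xi_d=\tr\xi=0$. Taking the inner product of the middle component with $\xi_d$ gives $A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha=0$. Hence $\xi=0$, and then $\pi=0$. The bound follows because $(A,n)$ ranges over a compact set.
\end{proof}

Finally, we may assume that the interfaces are almost horizontal.

\begin{lemma}\label{flat}
Fix $s$. Suppose that for all $\nu$ and $K$ there is $\theta\in(0,1/2]$ such that \eqref{locest} holds, with $B_{1/24}$ in place of $B_{1/2}$, under the additional hypothesis
\begin{equation}\label{small}
|Dh_j|_{s,\gamma;B_1'}\le\theta,\qquad [A]_{\gamma;\Omega_j\cap B_1}\le\theta\qquad\text{for all }j.
\end{equation}
Then Proposition \ref{local} holds for this $s$.
\end{lemma}

\begin{proof}
Let $x_0\in B_{1/2}$, let $r$ be small, and delete the interfaces that miss $B_{(1+K)r}(x_0)$. If $h_i<h_j$ are two of the remaining ones, then $\phi=h_j-h_i$ is positive and $\phi(x_0')\le Nr$. Taylor's formula in the direction $-D\phi(x_0')$ gives
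\[
0<\phi(x_0')-t|D\phi(x_0')|+2Kt^{1+\gamma},\qquad 0<t<1/2.
\]
Taking $t=\sqrt r$, we get $|D\phi(x_0')|\le Nr^{\gamma/2}$. So there is $a\in\bR^{d-1}$ with $|a|\le K$ and $|Dh_j(x_0')-a|\le Nr^{\gamma/2}$ for all remaining $j$. Put
\[
\Lambda y=(y',y^d+a\cdot y'),\qquad x=x_0+r\Lambda y,\qquad \hat u(y)=r^{-1}\Lambda^{-1}u(x),\qquad \hat p(y)=p(x).
\]
Then $Du=\Lambda(D\hat u)\Lambda^{-1}$, so the divergence is unchanged. Transforming test functions in the same way, we see that $(\hat u,\hat p)$ solves a system of the form \eqref{stokes} in $B_1$. Its coefficients are given by $\hat A(y)\xi\cdot\zeta=A(x)(\Lambda\xi\Lambda^{-1})\cdot(\Lambda\zeta\Lambda^{-1})$, and they satisfy \eqref{ell} and \eqref{hyp} with constants independent of $r$. The new interfaces have slopes $Dh_j(x_0'+ry')-a$. Hence the left-hand sides in \eqref{small} are at most $Nr^{\gamma/2}$. Fixing $r$ small, we obtain the desired bound on a ball of fixed radius about $x_0$, and (c) completes the proof.
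\end{proof}

\begin{remark}\label{rem-graphs}
The same argument explains why a common system of graphs exists at a scale that depends only on the regularity of each interface by itself. Suppose that $\{x^d=h(x')\}$ and a second interface $\Gamma$ both meet a ball of radius $r$. Then $x^d-h(x')$ has one sign on a coordinate patch of $\Gamma$ of fixed size, and it is $O(r)$ at the center of the patch. Its tangential gradient there is therefore $O(r^{\gamma/2})$, so for small $r$ the interface $\Gamma$ is a graph in the same coordinates.
\end{remark}

\section{The differentiated system}\label{sec-new}

In this section $s\ge1$, and $(u,p)$ is a solution in $B_3$. We assume that
\begin{equation}\label{apriori}
|Dh_j|_{s,\gamma;B_3'}\le\theta\le\tfrac12,\qquad \|A\|_{s;B_3}\le K,\qquad \|V\|_{s;B_3}+\|F\|_{s;B_3}<\infty.
\end{equation}
Sums over $j$ are taken over the interfaces that meet $B_1$. For these, $|h_j|\le2$ on $B_1'$, so the graph over $B_1'$ lies in $B_3$. Fix $k<d$, and define in $B_1$
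\[
Jv=\sum_jn_j^k\,\jump{v}\,H_j.
\]
In each layer $Jv$ is a function of $x'$ alone. Since $n_j^k=-D_kh_j$, the chain rule gives
\begin{equation}\label{Jsmall}
\|Jv\|_{s;B_1}\le N\theta\|v\|_{s;B_3},\qquad \|Jv\|_{L^\infty(B_1)}\le N\|v\|_{L^\infty(B_3)}.
\end{equation}
Only traces of $v$ enter, so the thickness of the layers plays no role.

If $v$ is piecewise $C^1$, then $v-\sum_j\jump{v}H_j$ is continuous and piecewise $C^1$. Since $D_\alpha H_j=n_j^\alpha D_dH_j$, it follows that in $B_1$
\begin{equation}\label{jumpformula}
D_\alpha v=\partial_\alpha v+\sum_jn_j^\alpha\jump{v}\,D_dH_j,\qquad\text{and in particular}\qquad D_kv=\partial_kv+D_d(Jv).
\end{equation}

\begin{lemma}\label{key}
Let $w=D_ku-J(D_du)$. Then $(w,\partial_kp)$ is a solution of \eqref{stokes} in $B_1$, with the same coefficients and with the data $\tilde F$ given by
\begin{align*}
\tilde f^\alpha&=\partial_kf^\alpha-(\partial_kA^{\alpha\beta})D_\beta u-A^{\alpha\beta}\partial_\beta J(D_du)-\delta_{\alpha d}\,\partial_\beta J\sigma^\beta,\\
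\tilde g&=\partial_kg-\partial_\beta J(D_du^\beta).
\end{align*}
Moreover,
\begin{equation}\label{newdata}
\|w\|_{L^2(B_1)}+\|\partial_kp\|_{H^{-1}(B_1)}+\|\tilde F\|_{s-1;B_1}\le NE,
\end{equation}
where $E=\theta\|V\|_{s;B_3}+\|V\|_{s-1;B_3}+\|F\|_{s;B_3}$.
\end{lemma}

\begin{proof}
Differentiating $\jump{u}=0$ in $x^k$, and applying \eqref{jumpformula} to $D_\alpha\sigma^\alpha=0$, we obtain the transmission conditions
\begin{equation}\label{trans}
\jump{D_ku}=n_j^k\jump{D_du},\qquad n_j^\alpha\jump{\sigma^\alpha}=0.
\end{equation}
By the first, $w$ has no jumps. So $w$ is Lipschitz and $Dw=\partial w$, which gives $\Div w=\tilde g$. By the second,
\[
D_\alpha(J\sigma^\alpha)=\partial_\alpha J\sigma^\alpha+\sum_jn_j^k\,n_j^\alpha\jump{\sigma^\alpha}\,D_dH_j=\partial_\alpha J\sigma^\alpha.
\]
Applying $D_k$ to $D_\alpha\sigma^\alpha=0$ and using \eqref{jumpformula}, we therefore get
\[
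0=D_\alpha\big(\partial_k\sigma^\alpha+D_d(J\sigma^\alpha)\big)=D_\alpha\big(\partial_k\sigma^\alpha+\delta_{\alpha d}\,\partial_\beta J\sigma^\beta\big).
\]
Since $D_ku=w+J(D_du)$, the last expression in parentheses equals $A^{\alpha\beta}D_\beta w+(\partial_kp)e_\alpha-\tilde f^\alpha$. This proves the first assertion. The estimate \eqref{newdata} follows from \eqref{Jsmall} and the identity $\partial_kp=D_kp-D_d(Jp)$.
\end{proof}

\section{The case when \texorpdfstring{$s\ge1$}{s>=1}}\label{sec-ind}

Throughout this section we assume that Proposition \ref{local} holds for $s-1$, and we prove it for $s$. We first note that the equation supplies the derivative in $x^d$.

\begin{lemma}\label{normal}
Let $(u,p)$ be a solution in a ball $U$, with $\|A\|_{s;U}\le K$. Let $a=a(x')\in\bR^{d-1}$ satisfy $|a|_{s,\gamma}\le K$, and put $X_k=\partial_k+a_k\partial_d$. Then
\[
\|V\|_{s;U}\le N\Big(\sum_k\|X_kV\|_{s-1;U}+\|V\|_{s-1;U}+\|F\|_{s;U}\Big)
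\]
whenever the right-hand side is finite, $X_kV$ being taken in the sense of distributions in each layer.
\end{lemma}

\begin{proof}
Let $n=(-a,1)$ and
\[
Z=\big((X_ku)_{k<d},\,n^\alpha\sigma^\alpha,\,g\big)=L(A,n)V-(0,n^\alpha f^\alpha,0).
\]
In each layer $0=\partial_\alpha\sigma^\alpha=X_k\sigma^k+\partial_d(n^\alpha\sigma^\alpha)$, so
\[
\partial_dZ=\big((X_kD_du)_{k<d},\,-X_k\sigma^k,\,\partial_dg\big).
\]
By the Leibniz rule, the norms $\|\cdot\|_{s-1;U}$ of $Z$, $X_kZ$, and $\partial_dZ$ are bounded by the right-hand side in the lemma. Hence so is $\|Z\|_{s;U}$. Finally, $\|L(A,n)^{-1}\|_{s;U}\le N$ by Lemma \ref{alg} and Cramer's rule.
\end{proof}

To use Lemma \ref{key} we need to know that $\|V\|_s$ is finite. No uniformity is required here, so this is a statement about a single interface, and the classical method of difference quotients applies.

\begin{lemma}\label{finite}
Under the hypotheses of Proposition \ref{local}, $\|V\|_{s;B_{1/2}}<\infty$.
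\end{lemma}

\begin{proof}
The assertion is local, and the interfaces are disjoint. By rescaling and the induction hypothesis, we may assume that $\|V\|_{s-1;B_1}<\infty$ and that there is at most one interface $x^d=h(x')$. If there is none, take $h=0$ in the formulas below. Fix $k<d$, and let
\[
\Phi_t(x)=x+te_k+\big(h(x'+te_k)-h(x')\big)e_d
\]
be the flow of $X_k=\partial_k+D_kh\,\partial_d$. It preserves volume and the layers. For small $t\neq0$ put
\[
v_t=v\circ\Phi_t,\qquad \Delta_tv=\frac{v_t-v}{t},\qquad b=\big(\Delta_tDh,\,0\big)\in\bR^d.
\]
Note that $b$ does not depend on $x^d$. The chain rule and $D_\alpha\sigma^\alpha=0$ give
\[
D_\beta\Delta_tu=\Delta_tD_\beta u+b^\beta(D_du)_t,\qquad D_\alpha\Delta_t\sigma^\alpha=D_d(b^\alpha\sigma^\alpha_t).
\]
Write $O(1)$ for a function whose norm $\|\cdot\|_{s-1;B_{3/4}}$ stays bounded as $t\to0$. Then $V_t$ and $\sigma_t$ are $O(1)$. So are $b$, $\Delta_tA$, and $\Delta_tF$, because $\Delta_tv=\int_0^1(X_kv)_{\lambda t}\,d\lambda$ for piecewise $C^1$ functions $v$. Therefore
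\[
\Delta_t\sigma^\alpha=A^{\alpha\beta}D_\beta\Delta_tu+(\Delta_tp)e_\alpha+O(1),\qquad \Div\Delta_tu=O(1).
\]
Thus $(\Delta_tu,\Delta_tp)$ solves \eqref{stokes} in $B_{3/4}$ with data that are $O(1)$. This pair is also bounded in $L^2\times H^{-1}$. For the pressure, this follows from
\[
\Big|\int(\Delta_tp)\,\varphi\Big|=\Big|\int p\,\Delta_{-t}\varphi\Big|\le N\|p\|_{L^2(B_1)}\|D\varphi\|_{L^2},\qquad\varphi\in C_0^\infty(B_{3/4}).
\]
By \eqref{weakform} for $s-1$, the norm $\|\Delta_tV\|_{s-1;B_{1/2}}$ stays bounded. Letting $t\to0$, we get $\|X_kV\|_{s-1;B_{1/2}}<\infty$ for every $k<d$. Now apply Lemma \ref{normal} with $a=Dh$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local} for $s\ge1$]
Suppose first that \eqref{apriori} holds. Apply \eqref{weakform} for $s-1$ to the solution $(w,\partial_kp)$ from Lemma \ref{key}. By \eqref{newdata},
\[
\|Dw\|_{s-1;B_{1/2}}+\|\partial_kp\|_{s-1;B_{1/2}}\le NE.
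\]
Since $\partial_kDu=Dw+\partial J(D_du)$, it follows from \eqref{Jsmall} that $\|\partial_kV\|_{s-1;B_{1/2}}\le NE$ for every $k<d$. Lemma \ref{normal} with $a=0$ then gives
\begin{equation}\label{onestep}
\|V\|_{s;B_{1/2}}\le N\theta\|V\|_{s;B_3}+N\big(\|V\|_{s-1;B_3}+\|F\|_{s;B_3}\big),
\end{equation}
with $N$ independent of $\theta$.

It remains to absorb the first term on the right, which we do by a standard scaling argument (compare \cite{simon97}). Let $(u,p)$ be as in the proposition. By Lemma \ref{flat} we may assume \eqref{small}. For $x\in B_{1/2}$, put
\[
\rho(x)=\tfrac16\big(\tfrac12-|x|\big),\qquad V^x(y)=V(x+\rho(x)y),\qquad \Theta=\sup_{x\in B_{1/2}}\|V^x\|_{s;B_{1/2}},
\]
where the norm of $V^x$ refers to the rescaled layers. By (b) and Lemma \ref{finite}, $\Theta$ is finite and each rescaled solution satisfies \eqref{apriori}. For $z\in B_{3\rho(x)}(x)$ we have $\frac12\rho(x)\le\rho(z)\le\frac32\rho(x)$, so (c) gives $\|V^x\|_{s;B_3}\le N\Theta$. Applying \eqref{onestep} to $V^x$ and taking the supremum in $x$, we obtain
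\[
\Theta\le N\theta\,\Theta+N\big(\|V\|_{s-1;B_{1/2}}+\|F\|_{s;B_1}\big).
\]
Choose $\theta$ with $N\theta\le1/2$, and bound $\|V\|_{s-1;B_{1/2}}$ by the induction hypothesis. Since $\rho(0)=1/12$, we have $\|V\|_{s;B_{1/24}}\le N\Theta$, and the proof is complete.
\end{proof}

\section{Decay estimates and the case when \texorpdfstring{$s=0$}{s=0}}\label{sec-zero}

By Lemma \ref{flat} and (a), we assume in this section that \eqref{small} holds with $s=0$ and that every interface meets $B_1$. We write $\langle v\rangle_B=|B|^{-1/2}\|v\|_{L^2(B)}$. We begin with the known regularity of laminates; see \cite{ckv86} for elliptic systems and \cite{dk19,cd19} for Stokes systems.

\begin{lemma}\label{laminate}
Let $A=A(x^d)$ be measurable, and let $(u,p)$ be a solution in $B_1$ with $F=0$ and $\langle V\rangle_{B_1}\le1$. Then $Z=L(A,e_d)V$ satisfies $|Z|+|DZ|\le N$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
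The difference quotients of $(u,p)$ in the directions $e_k$ solve the same system, and they are bounded in $L^2\times H^{-1}$ on smaller balls. By Lemma \ref{cacc} and induction, $\|D_{x'}^iV\|_{L^2(B_{3/4})}\le N(i)$ for every $i$. Now $Z=(D_{x'}u,\sigma^d,0)$, and
\[
D_dZ=(D_{x'}D_du,\,-D_k\sigma^k,\,0)
\]
is a linear function of $D_{x'}V$ whose coefficients are bounded and depend only on $x^d$. So $D_{x'}^iZ$ and $D_dD_{x'}^iZ$ are bounded in $L^2(B_{3/4})$ for every $i$. The Sobolev inequality, applied in $x'$ and in $x^d$ separately, bounds $Z$ and $D_{x'}Z$ in $B_{1/2}$. Then $D_{x'}V=L(A,e_d)^{-1}D_{x'}Z$ is bounded there, and hence so is $D_dZ$.
\end{proof}

We shall approximate $V$ near a point $z\in B_1$ by piecewise constant fields that satisfy the transmission conditions frozen at $z$. For each $j$, choose a point $z_j$ of $\overline{\Omega_j\cap B_1}$ nearest to $z$. For a piecewise H\"older continuous $v$, let $v^z$ be equal on $\Omega_j$ to the limit $v^z_j$ of $v|_{\Omega_j}$ at $z_j$. Since $|x-z_j|\le2|x-z|$ for $x\in\Omega_j\cap B_1$, we have
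\begin{equation}\label{freeze}
|v(x)-v^z(x)|\le2[v]_{\gamma;\Omega_j\cap B_1}|x-z|^\gamma\quad\text{in }\Omega_j\cap B_1.
\end{equation}
Let $P=(\xi,\pi)$ take a constant value $P_j$ on each layer $\Omega_j$, and put $\tau^\alpha=(A^{\alpha\beta})^z\xi_\beta+\pi e_\alpha-(f^\alpha)^z$. We call $P$ a \emph{profile at $z$} if
\begin{equation}\label{profile}
\tr\xi=g^z,\qquad \jump{\xi_k}=n_j^k(z')\jump{\xi_d},\qquad n_j^\alpha(z')\jump{\tau^\alpha}=0
\end{equation}
for all $j$ and $k$. We call it a \emph{homogeneous} profile if this holds with $F=0$. The conditions \eqref{profile} amount to $\tr\xi=g^z$ on one layer, together with the recursion
\begin{equation}\label{rec}
L\big(A^z_{j+1},n_j(z')\big)P_{j+1}-L\big(A^z_j,n_j(z')\big)P_j=\big(0,\ n_j^\alpha(z')\jump{(f^\alpha)^z},\ \jump{g^z}\big).
\end{equation}
By Lemma \ref{alg}, the recursion can be solved in either direction. So any value with the correct trace on any one layer extends to a unique profile, and
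\begin{equation}\label{comparable}
\sup|P|\le N\big(\min_j|P_j|+\sup|F|\big).
\end{equation}
This is what gives control in the thin layers.

\begin{lemma}\label{improve}
There are constants $\kappa,\theta_0\in(0,1/2)$ and $N_0$ with the following property. Suppose that $\theta\le\theta_0$ and that $(u,p)$ is a solution in $B_1$ with $\langle V\rangle_{B_1}\le1$ and with measurable data $|F|\le\theta_0$. Then there is a homogeneous profile $Q$ at $0$ such that
\[
\sup|Q|\le N_0,\qquad \langle V-Q\rangle_{B_\kappa}\le\tfrac14\kappa^\gamma.
\]
\end{lemma}

\begin{proof}
Consider a sequence of such problems, indexed by $i$, with $\theta_0=1/i$, and normalize $u^i$ to have mean zero. Along a subsequence, $m$ is fixed, each $h_j^i$ converges uniformly to a constant $c_j$, and the values of $A^i$ on the $j$-th layer converge uniformly to a constant $\bar A_j$. Thus $A^i\to\bar A$ almost everywhere, where $\bar A=\bar A_j$ on the possibly empty strip $\{c_{j-1}<x^d<c_j\}$. We may also assume that $V^i\to\bar V=(D\bar u,\bar p)$ weakly in $L^2(B_1)$, and that $(u^i,p^i)\to(\bar u,\bar p)$ strongly in $L^2\times H^{-1}$. The limit solves \eqref{stokes} with coefficients $\bar A$ and zero data. The difference $(u^i-\bar u,p^i-\bar p)$ solves \eqref{stokes} with coefficients $A^i$ and data $(f^i+(\bar A-A^i)D\bar u,\,g^i)$, which tend to zero in $L^2$. By Lemma \ref{cacc}, $V^i\to\bar V$ strongly in $L^2(B_{1/2})$.

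Let $Z=L(\bar A,e_d)\bar V$, and let $\bar Q$ equal $\bar Q_j=L(\bar A_j,e_d)^{-1}Z(0)$ on the $j$-th strip. By Lemmas \ref{laminate} and \ref{alg}, $|\bar Q_j|\le N_1$ and $|\bar V-\bar Q|\le N_1|x|$ in $B_{1/2}$, where $N_1=N_1(d,\nu)$. The matrix part of $\bar Q_1$ has trace zero, so the $i$-th problem has a homogeneous profile $Q^i$ at $0$ with $Q^i_1=\bar Q_1$. By \eqref{comparable}, $\sup|Q^i|\le N_0$ for some $N_0=N_0(d,M,\nu)$. By \eqref{rec}, $Q_j^i\to\bar Q_j$ for every $j$, and so $Q^i\to\bar Q$ almost everywhere. Hence
\[
\limsup_{i\to\infty}\,\langle V^i-Q^i\rangle_{B_\kappa}\le N_1\kappa.
\]
Fix $\kappa$ with $N_1\kappa<\frac14\kappa^\gamma$. With this $\kappa$ and $N_0$ there can be no sequence of counterexamples, so the lemma holds for some $\theta_0$.
\end{proof}

\begin{lemma}\label{decay}
Let $\theta$ be sufficiently small, and let $(u,p)$ be a solution in $B_1$ with $\|V\|_{L^2(B_1)}+\|F\|_{0;B_1}\le1$. Then for each $z\in B_{1/2}$ there is a profile $P^z$ at $z$ such that
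\[
\sup|P^z|\le N,\qquad \langle V-P^z\rangle_{B_r(z)}\le Nr^\gamma\quad\text{for }0<r\le1/2.
\]
\end{lemma}

\begin{proof}
We first show that a profile $P=(\xi,\pi)$ at $z$ is almost a solution. Put
\[
\bar u(x)=(\xi|_{\Omega_1})\,x+\sum_j\jump{\xi_d}\,\big(x^d-h_j(x')\big)_+,\qquad \omega_j=n_j(x')-n_j(z'),
\]
so that $|\omega_j|\le\theta|x-z|^\gamma$. By \eqref{profile} and $D_\alpha H_j=D_d(n_j^\alpha H_j)$,
\[
D_\alpha\bar u-\xi_\alpha=\sum_j\omega_j^\alpha\jump{\xi_d}H_j,\qquad D_\alpha\tau^\alpha=D_dR,\quad\text{where }R=\sum_j\omega_j^\alpha\jump{\tau^\alpha}H_j.
\]
Therefore $(u-\bar u,\,p-\pi)$ solves \eqref{stokes} with the data
\[
\tilde f^\alpha=f^\alpha-(f^\alpha)^z-A^{\alpha\beta}D_\beta\bar u+(A^{\alpha\beta})^z\xi_\beta-\delta_{\alpha d}R,\qquad \tilde g=g-g^z-\tr(D\bar u-\xi).
\]
Writing $\tilde V=(Du-D\bar u,\,p-\pi)$ and using \eqref{freeze}, we obtain
\begin{equation}\label{error}
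|\tilde V-(V-P)|+|\tilde F|\le N_2\big(1+\theta\sup|P|\big)|x-z|^\gamma\quad\text{in }B_1.
\end{equation}

Now let $r_i=\kappa^i/2$. We construct profiles $P^0,P^1,\dots$ at $z$ such that
\begin{equation}\label{iter}
\langle V-P^i\rangle_{B_{r_i}(z)}\le Tr_i^\gamma,\qquad \sup|P^{i+1}-P^i|\le N_3Tr_i^\gamma,
\end{equation}
where $T\ge1$ is large and $N_3$ does not depend on $T$ or $\theta$. By \eqref{comparable} there is a profile $P^0$ with $\sup|P^0|\le N$, and it satisfies the first inequality when $T$ is large. Suppose that $P^0,\dots,P^i$ have been constructed. Summing the second inequality gives $\sup|P^i|\le N_4T$, with $N_4$ independent of $i$, $T$, and $\theta$. We fix $T\ge2N_2/\theta_0$ and $\theta\le\theta_0$ with $2N_2N_4\theta\le\theta_0$. Then for $P=P^i$ the right-hand side of \eqref{error} is at most $\theta_0T|x-z|^\gamma$. In particular,
\[
\langle\tilde V\rangle_{B_{r_i}(z)}\le2Tr_i^\gamma,\qquad |\tilde F|\le\theta_0Tr_i^\gamma\quad\text{in }B_{r_i}(z).
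\]
Rescale $B_{r_i}(z)$ to $B_1$, divide by $2Tr_i^\gamma$, and apply Lemma \ref{improve}. The points $z_j$ remain nearest points for the layers that meet this ball. We get a homogeneous profile $Q$ at $z$ on these layers, and we extend it to the others by \eqref{rec}. It satisfies
\[
\sup|Q|\le N_3Tr_i^\gamma,\qquad \langle\tilde V-Q\rangle_{B_{r_{i+1}}(z)}\le\tfrac12Tr_{i+1}^\gamma.
\]
Set $P^{i+1}=P^i+Q$. By \eqref{error}, $\langle V-P^{i+1}\rangle_{B_{r_{i+1}}(z)}\le(\frac12+\theta_0)Tr_{i+1}^\gamma$, which completes the construction. By \eqref{iter}, the limit $P^z=\lim_iP^i$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local} for $s=0$]
Normalize as in Lemma \ref{decay}. Let $y,z\in B_{1/8}$ be Lebesgue points of $V$ in the same layer $\Omega_l$, and let $r=|y-z|$. Lemma \ref{decay} gives $V(y)=P_l^y$ and $V(z)=P_l^z$, so $|V(z)|\le N$. Since $B_r(y)\subset B_{2r}(z)$, it also gives $\langle P^y-P^z\rangle_{B_r(y)}\le Nr^\gamma$. Hence
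\begin{equation}\label{close}
|P_j^y-P_j^z|\le Nr^\gamma
\end{equation}
for at least one layer $\Omega_j$ that meets $B_{2r}(z)$. The layers that meet $B_{2r}(z)$ have consecutive indices. On each of them $|A^y-A^z|+|F^y-F^z|\le Nr^\gamma$ by \eqref{freeze}, and also $|n_j(y')-n_j(z')|\le r^\gamma$. Subtracting the recursions \eqref{rec} for $P^y$ and $P^z$, we conclude that \eqref{close} holds on all these layers. Taking $j=l$ gives $|V(y)-V(z)|\le N|y-z|^\gamma$. Thus $\|V\|_{0;B_{1/8}}\le N$, and Lemma \ref{flat} finishes the proof.
\end{proof}

Together with Section \ref{sec-ind}, this proves Proposition \ref{local} for every $s\ge0$.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Let $x_0\in\cD_\varepsilon$. After a rotation and a rescaling, $B_{R_0}(x_0)$ becomes $B_1$, the subdomains become layers, and \eqref{hyp} holds with $\gamma=\min\{\mu,\delta\}$. We know that $V\in L^1(B_1)$, and we claim that
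\begin{equation}\label{L1L2}
\|V\|_{L^2(B_{1/2})}\le N\big(\|V\|_{L^1(B_1)}+\|F\|_{L^2(B_1)}\big).
\end{equation}
We prove this by duality, and we may assume that $u$ has mean zero in $B_1$.

Take $\Psi=(\psi^1,\dots,\psi^d,\chi)\in C_0^\infty(B_{1/2})$, and let $\bar\chi$ be the mean of $\chi$ over $B_1$. The divergence maps $W_0^{1,2}(B_1)^d$ onto the functions in $L^2(B_1)$ with mean zero \cite[Theorem III.3.1]{galdi}. So the Lax--Milgram lemma yields a solution $(v,\pi)\in W_0^{1,2}(B_1)^d\times L^2(B_1)$ of
\[
D_\alpha\sigma_*^\alpha=0,\qquad \Div v=\chi-\bar\chi,\qquad\text{where }\sigma_*^\alpha=(A^{\beta\alpha})^\top D_\beta v+\pi e_\alpha-\psi^\alpha,
\]
with $\|v\|_{W^{1,2}(B_1)}+\|\pi\|_{L^2(B_1)}\le N\|\Psi\|_{L^2}$. By Proposition \ref{local} with $s=0$, the functions $Dv$ and $\pi$ are locally bounded in $B_1$. Fix $\eta\in C_0^\infty(B_1)$ with $\eta=1$ on $B_{3/4}$. Outside $B_{1/2}$ the data for $(v,\pi)$ reduce to the constant $(0,-\bar\chi)$, so the same proposition gives
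\[
|v|+|\sigma_*|\le N\|\Psi\|_{L^2}\quad\text{on the support of }D\eta.
\]
Since $\eta v$ is Lipschitz and $\sigma_*$ is locally bounded, we may test $D_\alpha\sigma^\alpha=0$ with $\eta v$ and $D_\alpha\sigma_*^\alpha=0$ with $\eta u$. Subtracting the two identities, we get
\[
\int(\psi^\alpha\cdot D_\alpha u+\chi p)=\int\eta\,(\bar\chi p+f^\alpha\cdot D_\alpha v+\pi g)+\int D_\alpha\eta\,(\sigma_*^\alpha\cdot u-\sigma^\alpha\cdot v).
\]
By the Poincar\'e inequality in $L^1$, the right-hand side is at most $N\|\Psi\|_{L^2}(\|V\|_{L^1(B_1)}+\|F\|_{L^2(B_1)})$ in absolute value. This proves \eqref{L1L2}.

Proposition \ref{local} now applies in $B_{1/2}$ and gives
\[
\|V\|_{s;B_{1/4}}\le N\big(\|V\|_{L^1(B_1)}+\|F\|_{s;B_1}\big).
\]
Since $x_0\in\cD_\varepsilon$ was arbitrary, \eqref{mainest} follows as in (c). Finally, for the original $u$ we have $|u|_{0,\gamma;B_{1/4}}\le N(\|u\|_{L^1(B_{1/4})}+\|Du\|_{L^\infty(B_{1/4})})$, which gives the last assertion of the theorem. \qed

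\end{document}
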